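# Optimal inversion of adjunction for higher rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami and Witaszek proved that pre-$m$-rationality passes from a Cartier divisor $D$ to the ambient variety if $\operatorname{Sing}D$ has codimension at least $m+3$ in $D$. We show that codimension $3$ suffices for every $m$, and that this is optimal. With no assumption on $\operatorname{Sing}D$, we prove that the total space and all its ramified base changes are pre-$m$-rational if and only if there are no vanishing cycles in codimension two. We also determine when an $m$-Du Bois divisor has an $m$-rational ambient variety, and we prove ascent along flat morphisms with singular base.

## 1. Introduction

We work over $\mathbb C$. Write $\underline\Omega^p_X$ for the graded pieces of the Du Bois complex, $\Omega^{[p]}_X$ for the reflexive $p$-forms, and $\mathbb D=R\mathcal Hom(-,\omega_X^\bullet)$. Following [SVV, KW], a variety $X$ of dimension $d$ is

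- *pre-$m$-Du Bois* if $\mathcal H^i\underline\Omega^p_X=0$ for $i>0$ and $p\le m$;
- *pre-$m$-rational* if it is normal and $\mathcal H^i(\mathbb D(\underline\Omega_X^{d-p})[-d])=0$ for $i>0$ and $p\le m$;
- *$m$-Du Bois* if it is normal, $\underline\Omega_X^p\cong\Omega_X^{[p]}$ for $p\le m$, and $\operatorname{codim}\operatorname{Sing}X\ge 2m+1$;
- *$m$-rational* if it is pre-$m$-rational and $\operatorname{codim}\operatorname{Sing}X\ge 2m+2$.

For example, quotient singularities are pre-$m$-rational for all $m$.

### Previous results

Let $D\subset X$ be a Cartier divisor.

- For $m=0$, Elkik [El] proved that a flat morphism whose base and fibres have rational singularities has a total space with rational singularities. Schwede [Sc] proved that $X$ has rational singularities if $D$ is Du Bois and $X\setminus D$ is smooth.
- For local complete intersections, Chen [Ch, Theorem 1.2] proved that $X$ is $m$-rational if $D$ is $m$-Du Bois and $X\setminus D$ is $m$-rational. He asked what holds in general [Ch, Question 1.3].
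- Kawakami and Witaszek [KW, Theorem 5.6] proved that $X$ is pre-$m$-rational near $D$ if $D$ is pre-$m$-rational and $\operatorname{codim}_D\operatorname{Sing}D\ge m+3$. This includes all $m$-rational $D$ with $m\geq 1$, and is the best result I know for this class.
- Ning [Ni] proved inversion of adjunction for *strict* $m$-Du Bois singularities, defined by $\Omega^p\cong\underline\Omega^p$ for $p\le m$. He showed that it fails for $m$-Du Bois singularities, but holds under a base change hypothesis on relative Du Bois complexes.

Chen, Dirks and Olano have announced deformation results for new classes, called symbolically $m$-Du Bois and weakly $m$-rational; see [Di]. That work is forthcoming, and I have not been able to compare with it.

### New results

If $D$ is normal, then $X$ is normal near $D$ and smooth along $D_{\rm sm}$. We say that *$p$-forms lift* if the restriction $\Omega_X^{[p]}\to\Omega_D^{[p]}$ is surjective. If $D$ has equation $t$, put
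$$X_k=\{s^k=t\}\subset X\times\mathbb A^1,\qquad \Sigma=\operatorname{Supp}\phi_t\mathbb Q_X\subset\operatorname{Sing}D .$$
Thus $D=\{s=0\}$ is a Cartier divisor in $X_k$. The set $\Sigma$ is the closure of the locus where the Milnor fibre of $t$ is not rationally acyclic.

**Theorem A.** *Let $m\ge1$, and let $D=\{t=0\}\subset X$ be a pre-$m$-rational Cartier divisor. The following are equivalent.*

1. *$\operatorname{codim}_D\Sigma\ge3$.*
2. *$\operatorname{codim}_D\Sigma\ge 2m+2$.*
3. *$p$-forms lift for all $p\le m$.*
4. *$1$-forms lift.*
5. *$X_k$ is pre-$m$-rational near $D$ for every $k\ge1$.*
6. *$X_k$ is pre-$1$-Du Bois near $D$ for infinitely many $k$.*

*In particular, $X$ is pre-$m$-rational near $D$ whenever $\operatorname{codim}_D\operatorname{Sing}D\ge3$.*

Applying the theorem after deleting the codimension two components of $\Sigma$ gives a purity statement.

**Corollary.** *If $D$ is pre-$m$-rational, every component of $\Sigma$ has codimension $2$ or at least $2m+2$ in $D$. If $D$ has quotient singularities, $\Sigma$ is empty or of pure codimension $2$.*

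The next theorem weakens the hypothesis on $D$. It gives the exact form of Chen's result beyond complete intersections.

**Theorem B.** *Let $m\ge1$, and let $D\subset X$ be an $m$-Du Bois Cartier divisor. Consider the following conditions on a sufficiently small neighbourhood of $D$.*

1. *$X$ is $m$-rational.*
2. *$X\setminus D$ is $m$-rational, and $p$-forms lift for all $p\le m$.*
3. *$X\setminus D$ is $m$-rational, and $\Omega_D^{[p]}$ satisfies Serre's condition $S_3$ for all $p\le m$.*

*Then $(3)\Rightarrow(1)\Leftrightarrow(2)$. If $m\ge2$, all three are equivalent.*

The last theorem extends Elkik's theorem over a singular base.

**Theorem C.** *Let $m\geq 1$, let $f:X\to S$ be a flat morphism of varieties, let $x\in X$ be a closed point, and put $s=f(x)$. Suppose that $S$ is pre-$m$-rational, and that $X_s$ is pre-$m$-rational and smooth in codimension two. Then $X$ is pre-$m$-rational near $x$. If $S$ and $X_s$ are $m$-rational, so is $X$ near $x$.*

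### Sharpness

**The constant $3$ is optimal for every $m\ge1$.** Take $t=x^2+y^2+z^2$ on $\mathbb A^3$. Then $D$ is a quotient surface singularity, and the Milnor fibre is homotopic to $S^2$. By Theorem A, $X_k$ is not even pre-$1$-Du Bois for large $k$. Since $X_1$ is smooth, the base changes are needed to obtain an equivalence.

**Theorem A also applies when $D$ is singular in codimension two.** The same function on $\mathbb A^3/\{\pm1\}$ has Milnor fibre homotopic to $\mathbb{RP}^2$. So $\Sigma=\emptyset$, although $D$ is a singular surface.

**The conditions on forms in Theorem B cannot be dropped.** Let $X$ be the variety of $2\times(r+1)$ matrices of rank at most one, with $r\ge2m$, and let $D=\{x_{12}=x_{21}\}$. Then $X\setminus D$ is smooth. The divisor $D$ is the cone over a smooth rational normal scroll. It is an isolated toric singularity of dimension $r+1$, hence $m$-Du Bois [GNPP, V.4]. But $X$ has a small resolution $\pi:Y\to X$ with $Y$ a vector bundle over $\mathbb P^1$. Thus $\mathcal H^1(I\underline\Omega^1_X)=R^1\pi_*\Omega^1_Y\neq0$, and $X$ is not pre-$1$-rational by (F2) below.

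### Method

We compare the lifting of forms with the Hodge filtration on vanishing cycles. For earlier comparisons of this kind, see [KLS] for $m=0$ and [Pa] for complete intersections. The local cohomology argument in Proposition 5.2 follows the pattern of [KoS, KW]. The complexes of Section 4 are in the spirit of the relative Du Bois complexes studied in [Ni, Di]. The use of low Hodge pieces to compare $\mathbb Q_X$ with $IC_X$ comes from [PP, DOR].

## 2. Results used

In (F1)–(F6), $X$ is normal and irreducible of dimension $d$, and $x$ denotes a closed point. Let $\pi:Y\to X$ be a log resolution with exceptional divisor $E$. Let $I\underline\Omega^p_X=\operatorname{Gr}^F_{-p}\operatorname{DR}(IC_X)[p-d]$ be the intersection Du Bois complex.

**(F1)** $I\underline\Omega^p_X$ is a direct summand of $R\pi_*\Omega^p_Y$ with the same $\mathcal H^0$. If $X$ has rational singularities, then $\mathcal H^0\underline\Omega_X^p=\pi_*\Omega_Y^p=\Omega_X^{[p]}$. See [KeS] and [KW, Propositions 2.24, 2.30].

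**(F2)** The following are equivalent [KW, Corollary 4.10]:

- $X$ is pre-$m$-rational;
- $X$ is pre-$m$-Du Bois, and $\underline\Omega_X^p\to I\underline\Omega_X^p$ is an isomorphism for $p\le m$;
- $H^j_x(\mathcal H^0\underline\Omega_X^p)\to H^j_x(I\underline\Omega_X^p)$ is injective for all $x$, $p\le m$ and $j\le d-p$;
- the same injectivity holds with target $H_x^j(R\pi_*\Omega_Y^p(\log E))$.

In this case $X$ has rational singularities. Moreover, for $p\le m$ the sheaf $\Omega_X^{[p]}\cong\mathbb D(\underline\Omega_X^{d-p})[-d]$ has depth at least $d-p$ at closed points [KW, Lemma 4.2, Proposition 4.3]. For any $X$, we have $H^j_x(R\pi_*\Omega^p_Y(\log E))=0$ for $j<d-p$ [KW, Proposition 2.34].

**(F3)** $X$ is pre-$m$-Du Bois if $H^j_x(\mathcal H^0\underline\Omega_X^p)\to H^j_x(\underline\Omega_X^p)$ is injective for all $x$, $p\le m$ and $j\le d-p$ [KW, Proposition 3.4].

**(F4)** If $X$ is pre-$(p-1)$-Du Bois, the map in (F3) is surjective for all $j$ [Ko, Theorem 1.1]. See also [CDO].

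**(F5)** $\mathcal H^i\underline\Omega^q_X=0$ for $i+q>d$. If $X$ is pre-$(q-1)$-Du Bois and $q<d$, then also $\mathcal H^{d-q}\underline\Omega_X^q=0$. See [PSV, Corollary 3.3] and [KW, Lemma 2.31, Proposition 3.3].

**(F6)** Let $X$ be quasi-projective and $H$ a general member of a base-point-free linear system. If $X$ is pre-$m$-rational, so is $H$, and for $p\le m+1$ restriction of forms gives an exact sequence
$$0\to\Omega_H^{[p-1]}(-H)\to\Omega_X^{[p]}|_H\to\Omega_H^{[p]}\to0 .$$
See [SVV, Theorem A, Lemma 3.2] and [KW, §3.1, Lemma 4.6].

**(F7)** Let $Z$ be closed in a scheme $T$ essentially of finite type over $\mathbb C$, let $j:T\setminus Z\to T$ be the inclusion, and let $\mathcal F$ be coherent on $T\setminus Z$. Suppose that
$$\operatorname{depth}\mathcal F_y+\operatorname{codim}(Z\cap\overline{\{y\}},\overline{\{y\}})\ge3\quad\text{for all }y\notin Z.$$
Then $j_*\mathcal F$ and $R^1j_*\mathcal F$ are coherent [SGA2, VIII, Corollaire 2.3].

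By local duality, each injectivity condition in (F2) and (F3) is the surjectivity at $x$ of a map of coherent sheaves. If it holds at $x$, it therefore holds near $x$.

We also use the standard inequality, for a specialization $\eta$ of $\xi$,
$$\operatorname{depth}\mathcal F_\eta\le\operatorname{depth}\mathcal F_\xi+\dim\mathcal O_{\overline{\{\xi\}},\eta}.\tag{2.1}$$

## 3. Depth and relative forms

The depth bound in (F2) deteriorates as $p$ grows. The following bound does not.

**Lemma 3.1.** *If $D$ is pre-$m$-rational, then $\Omega_D^{[p]}$ satisfies $S_{m+2}$ for all $p\le m$.*

*Proof.* We may assume that $D$ is affine and irreducible. We induct on $n=\dim D$.

Let $x$ be a closed point, let $j<\min(n,m+2)$, and put $q=n-p$. By (F2), $\mathbb D(\Omega_D^{[p]})=\underline\Omega_D^q[n]$. By local duality, $H_x^j(\Omega_D^{[p]})$ vanishes if $\mathcal H^{n-j}\underline\Omega^q_D$ does. If $q\le m$, this sheaf vanishes because $D$ is pre-$m$-Du Bois. If $q>j$, it vanishes by the first part of (F5). The only other case is $q=j=m+1<n$, where the second part of (F5) applies.

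Now let $\xi$ be a non-closed point of codimension $c$. Take a general hyperplane section $H$ and a generic point $\eta$ of $H\cap\overline{\{\xi\}}$. Then $\eta$ has codimension $c$ in $H$. By (F6) and induction, $\Omega_D^{[p]}|_H$ has depth at least $\min(c,m+2)$ at $\eta$. The depth of $\Omega_D^{[p]}$ at $\eta$ is one larger. Apply (2.1). ∎

**Local set-up for Sections 3–5.** Let $D=\{t=0\}$ be a normal Cartier divisor, and put $d=\dim X=n+1$. Fix a closed point $x\in D$. We freely shrink $X$ around $x$, and all conclusions are asserted after such shrinking.

Let $j:U\to X$ be the smooth locus of $t$, so that $U\cap D=D_{\rm sm}$. We may assume that $X$ and $D$ are affine, normal and irreducible, and that $X\setminus U$ has codimension at least $2$. Define reflexive sheaves
$$\mathcal E^p=j_*\Omega^p_{U/\mathbb A^1},\qquad \mathcal E^p=0\ \text{ for }p<0.$$
Since $\mathcal E^p/t\mathcal E^p$ is torsion-free on $D$, restriction gives an injection
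$$r^p:\mathcal E^p/t\mathcal E^p\hookrightarrow\Omega_D^{[p]},$$
which is bijective on $D_{\rm sm}$. If $p$-forms lift, then $r^p$ is bijective.

**Lemma 3.2.** *If $\Omega_D^{[p]}$ is $S_3$ and $r^p$ is bijective at all points of codimension at most $2$ in $D$, then $r^p$ is bijective.*

*Proof.* This is a standard depth argument; compare [KW, Lemma 5.3]. Write $\mathcal E=\mathcal E^p$ and $N=\operatorname{coker}r^p$. Suppose $\xi$ is a generic point of $\operatorname{Supp}N$. It has codimension at least $3$ in $D$, so
$$H^1_\xi(\mathcal E/t\mathcal E)=N_\xi,\qquad H^2_\xi(\mathcal E/t\mathcal E)=0 .$$
Hence $t$ is surjective on $H^2_\xi(\mathcal E)$. As $\mathcal E$ is $S_2$, (F7) applied to $\operatorname{Spec}\mathcal O_{X,\xi}$ shows that this module is finitely generated. By Nakayama's lemma it is zero. Also $H^1_\xi(\mathcal E)=0$. Thus $N_\xi=0$, a contradiction. ∎

**Lemma 3.3.** *Let $p\ge0$. Suppose that $X$ is pre-$(p-1)$-rational (no condition if $p=0$) and that $r^q$ is bijective for $q<p$. Then*
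$$0\to\mathcal E^{q-1}\xrightarrow{dt\wedge}\Omega_X^{[q]}\to\mathcal E^q\to0\tag{3.1}$$
*is exact for $q\le p$. At closed points, $\operatorname{depth}\mathcal E^q\ge d-q$ for $q<p$. This also holds for $q=p$ if $X$ is pre-$p$-rational.*

*Proof.* The sequence is left exact, being the direct image of an exact sequence on $U$. It is exact for $q=0$. For $1\le q\le p$, let $\mathcal I$ and $N$ be the image and cokernel of its last map.

Let $H$ be a general fibre of $t$. By (F6), the composite $\Omega_X^{[q]}\to\mathcal E^q|_H\hookrightarrow\Omega_H^{[q]}$ is surjective, so $N|_H=0$. After deleting finitely many nonzero fibres, $N$ is supported on $\operatorname{Sing}D$.

Suppose $\xi$ is a generic point of $\operatorname{Supp}N$. Since $r^{q-1}$ is bijective, $\mathcal E^{q-1}$ has depth at least $3$ at $\xi$. So $\mathcal I$ has depth at least $2$ there. Hence $N_\xi\subset H^1_\xi(\mathcal I)=0$, and $N=0$.

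The depth bounds follow from (3.1) and (F2) by induction on $q$. ∎

## 4. Two complexes attached to the $V$-filtration

We use Saito's mixed Hodge modules [Sa1, Sa2], with right $\mathcal D$-modules. For $M\in D^b\mathrm{MHM}(X)$ put
$$G^p(M)=\operatorname{Gr}^F_{-p}\operatorname{DR}(M)[p].$$
Then $G^p(\mathbb Q^H_X)=\underline\Omega^p_X$ and $G^p(IC_X[-d])=I\underline\Omega^p_X$. We have $\mathbb D\operatorname{Gr}^F_{-p}\operatorname{DR}(M)=\operatorname{Gr}^F_p\operatorname{DR}(\mathbb DM)$; see [KW, Proposition 2.18]. In particular $G^p(M)=0$ for $|p|\gg0$.

Call $M$ **$m$-negligible** if $G^p(M)=0$ for all $p\le m$. A *constituent* of $M$ is a simple subquotient of some $\mathcal H^iM$.

If $M$ is $(p-1)$-negligible, duality and the definition of the Spencer complex give
$$\mathbb DG^p(M)\cong F_p(\mathbb DM)[-p].\tag{4.1}$$
Each $F_p$ is an exact functor on mixed Hodge modules. Thus $M$ is $m$-negligible if and only if $F_m\mathbb DM$ is acyclic, and we obtain two facts.

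**(N1)** $M$ is $m$-negligible if and only if all its constituents are.

**(N2)** A simple module is $m$-negligible if it is so on a dense open subset of its support. Indeed, $F_m\mathbb DM$ then generates a $\mathcal D$-submodule of smaller support, which is zero by the strict support condition.

Let $i:D\to X$ be the inclusion. Write $\psi=\psi_1\oplus\psi_{\ne1}$ and $\phi=\phi_1\oplus\psi_{\ne1}$ for the exact nearby and vanishing cycle functors of $t$. By [Sa2, 2.24],
$$i^*M\cong\operatorname{Cone}(\mathrm{can}:\psi_1M\to\phi_1M).\tag{4.2}$$
Choose a closed embedding of $X$ in a smooth variety $W$, and embed $X$ in $P=W\times\mathbb A^1$ by the graph of $t$.

**Proposition 4.1.** *Let $M\in D^b\mathrm{MHM}(X)$. For $p\in\mathbb Z$ there are $K^p,Q^p\in D^b_{\rm coh}(P)$, supported on $X$, and maps $u:Q^p\to K^p$ and $v:K^p\to Q^p$ with $vu=t$, such that:*

1. *There are exact triangles*
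$$K^{p-1}\to G^p(M)\to Q^p\xrightarrow{+1},\qquad K^p\xrightarrow{v}Q^p\to G^p(i^*M)\xrightarrow{+1}.$$
2. *If $\phi M$ is $(p-1)$-negligible, then $u:Q^p\to K^p$ is an isomorphism if and only if $\phi M$ is $p$-negligible.*
3. *If $M=\mathbb Q_X^H$, then over $U$ we have $K^p=Q^p=\Omega^p_{U/\mathbb A^1}$ and $u=\mathrm{id}$. There the first triangle is (3.1), up to sign.*

*Proof.* Represent $M$ by a bounded complex of mixed Hodge modules. Let $V$ be the Kashiwara–Malgrange filtration along $t=0$ on its terms. By [Sa1, 3.2.1], the following maps are bijective:
$$t:F_kV_\alpha\to F_kV_{\alpha-1}\quad(\alpha<0),\qquad \partial_t:F_k\operatorname{Gr}^V_\alpha\to F_{k+1}\operatorname{Gr}^V_{\alpha+1}\quad(\alpha>-1).\tag{4.3}$$
For subquotients $N,N'$ of the $V$-filtration with $\partial_t:N\to N'$, put
$$R^p(N)=\operatorname{Gr}^F_{-p-1}\operatorname{DR}_{P/\mathbb A^1}(N)[p+1],$$
$$[N\to N']^p=\operatorname{Cone}\big(\partial_t:R^p(N)[-1]\to R^{p-1}(N')\big).$$
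These are bounded complexes of coherent $\mathcal O_P$-modules. Separating the $t$-direction in the Spencer complex gives $G^p(M)=[M\to M]^p$. By the second bijection in (4.3), this is quasi-isomorphic to its subcomplex $[V_{-1}\to V_0]^p$. The definitions of the Hodge filtrations on $\psi$ and $\phi_1$ [Sa1, 5.1.3] give
$$G^p(\phi_1M)=R^{p-1}(\operatorname{Gr}^V_0),\qquad G^p(\psi M)=\bigoplus_{-1\le\alpha<0}R^p(\operatorname{Gr}^V_\alpha)[-1].\tag{4.4}$$

Define
$$K^p=R^p(V_{<0}),\qquad Q^p=[V_{-1}\to\operatorname{Gr}_0^V]^p .$$
Let $u$ be the projection $Q^p\to R^p(V_{-1})$ followed by the inclusion into $K^p$. Let $v$ be the isomorphism $t:K^p\to R^p(V_{<-1})$ followed by the inclusion into $Q^p$. Since $t$ annihilates the $\mathcal O_P$-module $\operatorname{Gr}^V_0$, we have $vu=t$.

(1) The kernel of the surjection $[V_{-1}\to V_0]^p\to Q^p$ is $K^{p-1}$. The cokernel of the injection $v$ is $[\operatorname{Gr}^V_{-1}\to\operatorname{Gr}^V_0]^p$, which is $G^p(i^*M)$ by (4.2) and (4.4).

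(2) Put $\Phi(M)=\operatorname{Cone}(u)[-1]$. The kernel of $u$ is $R^{p-1}(\operatorname{Gr}_0^V)$ and its cokernel is $R^p(V_{<0}/V_{-1})$. By (4.4), $\Phi(M)$ is an iterated extension of complexes whose direct sum is $G^p(\phi M)$. This proves "if".

For the converse, each $F_kV_\alpha$ is an exact functor on mixed Hodge modules. This follows by descending induction on $\alpha$ from the exactness of $F_k$ and $F_k\operatorname{Gr}^V_\alpha$. So $\Phi$ is a triangulated functor.

By (N1), each $\phi\mathcal H^lM$ is $(p-1)$-negligible. By (4.1), $(\mathbb D\Phi(\mathcal H^lM))[p]$ is then a sheaf, filtered with associated graded sheaf $F_p\mathbb D\phi\mathcal H^lM$. The truncation triangles of $M$ show that the sheaves $(\mathbb D\Phi(\mathcal H^lM))[p]$ are the cohomology sheaves of $(\mathbb D\Phi(M))[p]$. If $\Phi(M)=0$, they all vanish, so $\phi M$ is $p$-negligible.

(3) Over $U$ we have $V_{-1}=M$, so $K^p=Q^p=R^p(M)$. The formula for the direct image by the graph embedding identifies $R^p(M)$ with
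$$\big[\Omega_U^{p+1}\xrightarrow{dt\wedge}\Omega_U^{p+2}\to\cdots\to\Omega^d_U\big]\simeq dt\wedge\Omega_U^p\cong\Omega^p_{U/\mathbb A^1}.$$
The maps $R^{p-1}(M)\to\Omega_U^p\to R^p(M)$ are the inclusion and $\pm dt\wedge$. ∎

## 5. Lifting forms and vanishing cycles

Keep the local set-up. Put $\phi_X=\phi\mathbb Q^H_X$, and assume throughout this section that
$$\underline\Omega_D^p\cong\Omega_D^{[p]}\quad\text{for }p\le m.$$
Unless stated otherwise, $K^p$ and $Q^p$ refer to $M=\mathbb Q_X^H$. For $p\le m$ the cone of $v$ is then a reflexive sheaf on $D$. We identify it with $\Omega_D^{[p]}$ through its restriction to $U$, using Proposition 4.1(3).

**Proposition 5.1.** *Suppose that $\phi_X$ is $m$-negligible. Then $X$ is pre-$m$-Du Bois, and $p$-forms lift for $p\le m$. If also $D$ or $X\setminus D$ is pre-$m$-rational, then so is $X$.*

*Proof.* For $p\le m$, the map $u$ is an isomorphism, so the cone of $t$ on $Q^p$ is $\Omega_D^{[p]}$. By Nakayama's lemma, $K^p\cong Q^p$ is a sheaf near $x$, and $Q^p/tQ^p=\Omega_D^{[p]}$. The first triangle of Proposition 4.1 shows that $\underline\Omega^p_X$ is a sheaf surjecting onto $Q^p$, hence onto $\Omega_D^{[p]}$. Over $U$ this surjection is restriction of forms, so it factors through $\Omega_X^{[p]}\to\Omega_D^{[p]}$. This proves the first assertion.

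For the second, by (F2) and (N1) it suffices to show that every constituent $M\ne IC_X$ of $\mathbb Q^H_X$ is $m$-negligible. Such an $M$ is supported on $\operatorname{Sing}X$. Since $\phi$ is exact, $\phi M$ is $m$-negligible.

Suppose that $X\setminus D$ is pre-$m$-rational. If $M$ is supported on $D$, then $M=\phi M$. Otherwise $M$ is $m$-negligible on $X\setminus D$ by (F2), and (N2) applies.

Suppose instead that $D$ is pre-$m$-rational. Then the constituents of $\mathbb Q_D^H$ other than $IC_D$ are $m$-negligible. By (4.2),
$$\text{every constituent of }\psi_1\mathbb Q_X^H\text{ other than }IC_D\text{ is }m\text{-negligible}.\tag{5.1}$$
As $\psi_1M$ is supported on $\operatorname{Sing}D$, it is $m$-negligible. Hence so is $i^*M$.

Apply Proposition 4.1 to $M$. For $p\le m$ both $u$ and $v$ are isomorphisms, so $t$ is invertible on $Q^p(M)$. By Nakayama's lemma, $K^p(M)\cong Q^p(M)=0$ near $x$. Thus $G^p(M)=0$ near $x$ for $p\le m$. Only finitely many $p$ are involved, so $M$ is $m$-negligible near $x$. ∎

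**Proposition 5.2.** *Suppose that $D$ or $X\setminus D$ is pre-$m$-rational, and that $r^p$ is bijective for $p\le m$. Then $\phi_X$ is $m$-negligible.*

*Proof.* We prove the following by ascending induction on $p\le m$:

> $\phi_X$ is $p$-negligible, and there is an isomorphism $\mathcal E^p\cong Q^p$ extending the one over $U$.

For $p\ll0$ the first statement is automatic, and $Q^p=0$ by Nakayama's lemma as above. Assume the assertion for $p-1$, so that $K^{p-1}\cong Q^{p-1}\cong\mathcal E^{p-1}$. If $p<0$, the two triangles give $Q^p=K^p=0$, and Proposition 4.1(2) completes the step.

Let $p\ge0$. By Proposition 5.1, $X$ is pre-$(p-1)$-rational, so Lemma 3.3 applies. Also $\mathcal H^0\underline\Omega_X^p=\Omega_X^{[p]}$, by (F1) if $p>0$ and by normality if $p=0$.

The map $\mathcal E^{p-1}\cong K^{p-1}\to\underline\Omega_X^p$ factors through $\Omega_X^{[p]}$. It equals $dt\wedge$ up to sign, since it does over $U$. We therefore obtain a morphism of triangles
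$$\begin{array}{ccccc}
\mathcal E^{p-1}&\to&\Omega_X^{[p]}&\to&\mathcal E^p\\
\downarrow{\scriptstyle\cong}&&\downarrow&&\downarrow{\scriptstyle\iota}\\
K^{p-1}&\to&\underline\Omega_X^p&\to&Q^p .
\end{array}\tag{5.2}$$
Since $vu=t$, there is a second morphism of triangles
$$\begin{array}{ccccc}
\mathcal E^{p}&\xrightarrow{t}&\mathcal E^p&\to&\mathcal E^p/t\mathcal E^p\\
\downarrow{\scriptstyle u\iota}&&\downarrow{\scriptstyle\iota}&&\downarrow\\
K^{p}&\xrightarrow{v}&Q^p&\to&\Omega_D^{[p]} .
\end{array}\tag{5.3}$$
Its last vertical map agrees with $r^p$ over $U$. So it equals $r^p$ and is an isomorphism.

Fix $j\le d-p$. By Lemma 3.3, $H_x^j(\mathcal E^{p-1})=0$. From (5.2) we deduce:

(a) $H^j_x(\Omega_X^{[p]})\to H^j_x(\mathcal E^p)$ is injective.

(b) $H_x^{j-1}(\underline\Omega_X^p)\to H_x^{j-1}(Q^p)$ is surjective. By (F4), so is $\iota:H_x^{j-1}(\mathcal E^p)\to H_x^{j-1}(Q^p)$.

We claim that $\iota$ is injective on $H^j_x(\mathcal E^p)$. Every class is killed by a power of $t$, so otherwise the kernel contains some $\alpha\ne0$ with $t\alpha=0$. Then $\alpha$ is the boundary of a class $\gamma\in H_x^{j-1}(\mathcal E^p/t\mathcal E^p)$. In the bottom row of (5.3), the boundary of $r^p\gamma$ is $u\iota\alpha=0$. So $r^p\gamma$ comes from $H_x^{j-1}(Q^p)$. By (b) and the bijectivity of $r^p$, the class $\gamma$ comes from $H_x^{j-1}(\mathcal E^p)$. Hence $\alpha=0$, which proves the claim.

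By the claim, (a) and (5.2), the map $H_x^j(\Omega_X^{[p]})\to H^j_x(\underline\Omega_X^p)$ is injective for $j\le d-p$. By (F3), $X$ is pre-$p$-Du Bois near $x$. Now (5.2) shows that $\iota$ is an isomorphism, and (5.3) shows that $u$ is one. Proposition 4.1(2) completes the induction. ∎

**Proposition 5.3.** *If $D$ is pre-$m$-rational and $\phi_X$ is $m$-negligible, then $\operatorname{codim}_D\Sigma\ge2m+2$.*

*Proof.* We use three facts about weights.

- $IC_X$ has weight $n+1$, and the other constituents of $\mathbb Q_X^H$ have weight at most $n$ [Sa2, §4.5].
- If $M$ is pure of weight $w$, the weight filtrations on $\psi M$ and $\phi_1M$ are the monodromy filtrations centred at $w-1$ and $w$ [Sa1, 5.1.6].
- The map $\mathrm{var}:(\phi_1IC_X)(1)\to\psi_1IC_X$ is injective [Sa1, 5.1.4].

The module $(\phi_1IC_X)(1)$ is supported on $\operatorname{Sing}D$. By the third fact and (5.1), it is $m$-negligible.

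Let $Z$ be a component of $\Sigma$, of codimension $c$ in $D$. For some constituent $M$ of $\mathbb Q_X^H$, one of the modules
$$\psi_{\ne1}M,\qquad\phi_1M\ \ (M\ne IC_X),\qquad(\phi_1IC_X)(1)$$
is nonzero at the generic point of $Z$. Call it $N$. It is $m$-negligible and supported on $\Sigma$, and its weight filtration is a monodromy filtration centred at an integer $\le n$. By the symmetry of that filtration, $N$ has a constituent of weight at most $n$ with support $Z$.

On a dense smooth open subset of $Z$, this constituent is a nonzero rational variation of Hodge structure $\mathcal V$ of weight at most $n-\dim Z=c$. Let $a$ be least with $\operatorname{Gr}_F^a\mathcal V\ne0$. There, $G^a$ of the constituent is a shift of $\operatorname{Gr}^a_F\mathcal V$. So $a\ge m+1$. By Hodge symmetry, the weight of $\mathcal V$ is at least $2a$. Hence $c\ge2m+2$. ∎

## 6. Proofs of Theorems A and B

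For a variety $T$ with a function $t$, let $\underline\Omega^p_{T,t}$ be the fibre of $\underline\Omega^p_T\to\underline\Omega^p_{\{t=0\}}$. Du Bois complexes depend only on the reduced structure.

**Lemma 6.1.** *Let $q:X_k\to X$ be the projection. For all sufficiently large $k$, the complex $\underline\Omega^p_{X,t}$ is a direct summand of $q_*\underline\Omega^p_{X_k}$.*

*Proof.* The group $\mu_k$ acts by scaling $s$. Let $\chi$ be the character of $s^{-1}$. We claim that, for any $(T,t)$ and $k\gg0$, the maps
$$\underline\Omega^p_{T,t}\xrightarrow{\ q^*\ }(q_*\underline\Omega^p_{T_k,s})^{\mu_k}\xleftarrow{\ s\ }(q_*\underline\Omega^p_{T_k,s})_\chi$$
are isomorphisms. The subscript denotes the isotypic summand.

All three terms are functorial in $(T,t)$ and satisfy descent for abstract blow-up squares [DB, HJ]. By resolution of singularities and induction on dimension, we may assume that $T$ is smooth and connected, and that either $t=0$ or $\operatorname{div}t=\sum a_lE_l$ has simple normal crossing support $E$. If $t=0$, all terms vanish.

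Otherwise we may replace $T_k$ by its normalization $T'$, since the two agree where $s\ne0$. Étale locally along $E$, we can write $t=\prod y_l^{a_l}$. Each component of $T'$ is then a quotient of the smooth cover $y_l=z_l^k$ by a finite group. A basis of logarithmic forms on $T$ pulls back to a basis of logarithmic forms on that cover. Taking invariants [DB, 5.12] gives
$$q_*\underline\Omega^p_{T',s}=\Omega_T^p(\log E)\otimes q_*\mathcal J,$$
where $\mathcal J$ is the ideal of the reduced zero locus of $s$ on $T'$.

Let $g$ be a rational function on $T$, and let $\epsilon\in\{0,1\}$. Then $s^{-\epsilon}g\in\mathcal J$ exactly when $g$ is regular off $E$ and $\operatorname{ord}_{E_l}g>\epsilon a_l/k$ for all $l$. If $k>\max a_l$, both conditions say $g\in\mathcal O_T(-E)$. So both maps identify with the identity of $\Omega_T^p(\log E)(-E)$. This proves the claim.

Finally, $\mu_k$ acts trivially on $\{s=0\}$, and $\chi\ne1$ for $k\geq 2$. Hence $(q_*\underline\Omega^p_{X_k,s})_\chi=(q_*\underline\Omega^p_{X_k})_\chi$. ∎

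**Proof of Theorem A.** Assume (1). By Proposition 5.1 on $X\setminus\Sigma$, the maps $r^p$ for $p\le m$ are bijective outside $\Sigma$. Since $m\ge1$, the sheaves $\Omega_D^{[p]}$ are $S_3$ by Lemma 3.1. By Lemma 3.2, the maps $r^p$ are bijective everywhere. By Proposition 5.2, $\phi_X$ is $m$-negligible.

Proposition 5.3 now gives (2). Proposition 5.1 gives (3) and shows that $X$ is pre-$m$-rational near $D$. The base change $t=s^k$ does not change the complex of vanishing cycles on $D$. So the same argument applies to each $(X_k,s)$ and gives (5).

The implications $(2)\Rightarrow(1)$, $(3)\Rightarrow(4)$ and $(5)\Rightarrow(6)$ are clear.

Assume (6). By Lemma 6.1, $\mathcal H^1\underline\Omega^1_{X,t}=0$ along $D$. So $\mathcal H^0\underline\Omega_X^1\to\mathcal H^0\underline\Omega_D^1=\Omega_D^{[1]}$ is surjective, and (4) holds.

Assume (4). Then $r^0$ and $r^1$ are bijective. Propositions 5.2 and 5.3 with $m=1$ give $\operatorname{codim}_D\Sigma\ge4$, and (1) holds. ∎

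**Proof of Theorem B.** Either (2) or (3) implies that $r^p$ is bijective for $p\le m$. For (3), this is Lemma 3.2, because $D$ is smooth in codimension two. By Propositions 5.2 and 5.1, $X$ is pre-$m$-rational near $D$. The set $\operatorname{Sing}X\subset\operatorname{Sing}D\cup\operatorname{Sing}(X\setminus D)$ has codimension at least $2m+2$ in $X$. So (1) holds.

Assume (1). We show by induction on $p\le m$ that $r^p$ is bijective. By Lemma 3.3, the map $\Omega_X^{[p]}\to\mathcal E^p$ is surjective, and $\mathcal E^p/t\mathcal E^p$ has depth at least $n-p$ at closed points. A point of $\operatorname{Sing}D$ has codimension $c\ge2m+1$ in $D$. By (2.1), the depth at such a point is at least
$$c-p\ge m+1\ge2 .$$
So $\mathcal E^p/t\mathcal E^p$ is reflexive on $D$. Hence $r^p$ is bijective and $p$-forms lift. If $m\ge2$, the same inequality shows that $\Omega_D^{[p]}$ is $S_3$. ∎

## 7. Proof of Theorem C

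**Step 1: smooth base.** Suppose that $S$ is smooth. Local coordinates at $s$ pull back to a regular sequence at $x$. If a Cartier divisor is normal and smooth in codimension two, the same is true of the ambient scheme near that divisor. So repeated use of Theorem A shows that $X$ is pre-$m$-rational near $x$.

In general, $X$ has rational singularities near $x$ by [El]. Shrink so that $X$ and $S=\operatorname{Spec}A$ are affine and irreducible, with rational singularities. Put $e=\dim S$ and $d=\dim X=e+n$. Let $j:U\to X$ be the smooth locus of $f$. By semicontinuity, we may assume that $Z=X\setminus U$ has fibres of dimension at most $n-3$ over $S$. Put $\mathcal E^q=j_*\Omega^q_{U/S}$.

**Step 2: flatness of relative forms.** Fix $q\le m$. For a finite $A$-module $N$, put
$$T^i(N)=R^ij_*(\Omega^q_{U/S}\otimes_AN)_x .$$
Since $\Omega^q_{U/S}$ is $A$-flat, these functors have long exact sequences.

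Let $y\in U$ have codimension $c$ in its fibre. Then $\Omega^q_{U/S}\otimes_AN$ has depth at least $c$ at $y$. Moreover,
$$\dim\overline{\{y\}}=\dim\overline{\{f(y)\}}+n-c,\qquad\dim(Z\cap\overline{\{y\}})\le\dim\overline{\{f(y)\}}+n-3 .$$
By (F7), the sheaves defining $T^0(N)$ and $T^1(N)$ are coherent.

By Lemma 3.1, $\Omega_{X_s}^{[q]}$ has depth at least $3$ along $Z\cap X_s$. So $T^1(k(s))=0$. We deduce that $T^1=0$ by Noetherian induction on the support of $N$. Using a prime filtration, it suffices to treat $N=A/\mathfrak p$ with $\mathfrak p\subsetneq\mathfrak m_s$. Choose $a\in\mathfrak m_s\setminus\mathfrak p$. Then $T^1(N/aN)=0$, so $a$ is surjective on $T^1(N)$, and Nakayama's lemma applies.

Thus $T^0$ is exact. Consequently
$$T^0(N)=\mathcal E^q_x\otimes_AN,\qquad\mathcal E_x^q\text{ is }A\text{-flat},\qquad\mathcal E_x^q\otimes_Ak(s)=\Omega^{[q]}_{X_s,x}.\tag{7.1}$$

**Step 3: resolving the base.** Let $\rho:S'\to S$ be a log resolution with exceptional divisor $E$. Put $X'=X\times_SS'$, with projections $\sigma:X'\to X$ and $f':X'\to S'$. Define $j':U'\to X'$ and $\mathcal E'^q$ as before. By flatness, $\sigma$ is birational.

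Steps 1 and 2 apply at every closed point of $\sigma^{-1}(x)$. At such a point, the map $\sigma^*\mathcal E^q\to\mathcal E'^q$ has flat target and is an isomorphism on the fibre, so it is an isomorphism. Since $\sigma$ is proper, we may shrink $X$ so that $X'$ is pre-$m$-rational and $\mathcal E'^q=\sigma^*\mathcal E^q$. We may also assume that each $\mathcal E^q$ is $A$-flat, and that the formulas for $j_*,j'_*$ and the vanishing of $R^1j_*,R^1j'_*$ from Step 2 hold everywhere for the finitely many sheaves used below.

Fix $p\le m$. Locally $U$ is étale over $S\times\mathbb A^n$. So $\Omega_U^{[p]}$ has the Koszul filtration, with graded pieces $f^*\Omega_S^{[a]}\otimes\Omega^{p-a}_{U/S}$. By Step 2, applying $j_*$ gives a filtration of $\Omega_X^{[p]}$ with graded pieces
$$\Omega_S^{[a]}\otimes_A\mathcal E^{p-a},\qquad0\le a\le p .$$
In the same way, $\mathcal L=j'_*\Omega^p_{U'}(\log f'^{-1}E)$ is filtered with torsion-free graded pieces $f'^*\Omega^a_{S'}(\log E)\otimes\sigma^*\mathcal E^{p-a}$.

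By (F1), pulling back forms gives maps
$$\Omega_X^{[p]}\to R\sigma_*\Omega_{X'}^{[p]}\to R\sigma_*\mathcal L .\tag{7.2}$$
The composite respects the filtrations, as can be checked at the generic point. Since $\mathcal E^{p-a}$ is $A$-flat, a Čech computation identifies $R\sigma_*$ of the $a$-th graded piece of $\mathcal L$ with $R\rho_*\Omega^a_{S'}(\log E)\otimes_A\mathcal E^{p-a}$. The map on graded pieces is induced by pullback along $\rho$, again by a check at the generic point. Hence the cone of the composite (7.2) is an iterated extension of the complexes
$$C^a\otimes_A\mathcal E^{p-a},\qquad C^a=\operatorname{Cone}\big(\Omega_S^{[a]}\to R\rho_*\Omega^a_{S'}(\log E)\big).$$

**Step 4: local cohomology.** The injectivity and vanishing in (F2), applied to $S$, give $H^i_s(C^a)=0$ for $i<e-a$. By (7.1) and (F2) for $X_s$, the fibre of $\mathcal E^{p-a}$ has depth at least $n-p+a$ at $x$.

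We have
$$R\Gamma_x(C^a\otimes_A\mathcal E^{p-a})=R\Gamma_x\big(R\Gamma_s(C^a)\otimes_A\mathcal E^{p-a}\big).$$
Each $H^i_s(C^a)$ is a union of modules of finite length. By flatness, $H^l_x(H_s^i(C^a)\otimes_A\mathcal E^{p-a})=0$ for $l<n-p+a$. So the displayed complex has no cohomology in degrees below
$$(e-a)+(n-p+a)=d-p .$$
It follows that the composite (7.2), and hence its first map, is injective on $H^i_x$ for $i\le d-p$.

Choose a resolution $\pi:Y\to X'$ that is a log resolution of both $X'$ and $X$. As $X'$ is pre-$m$-rational, (F1) and (F2) show that $\Omega_{X'}^{[p]}\to R\pi_*\Omega^p_Y$ is split injective. Therefore
$$H^i_x(\Omega_X^{[p]})\to H^i_x\big(R(\sigma\pi)_*\Omega_Y^p\big)$$
is injective for $i\le d-p$. By (F1), this map factors through $H_x^i(I\underline\Omega^p_X)$. By (F2), $X$ is pre-$m$-rational near $x$.

Finally, $\operatorname{Sing}X\subset Z\cup f^{-1}(\operatorname{Sing}S)$. If $S$ and $X_s$ are $m$-rational, both sets have codimension at least $2m+2$ near $x$. ∎
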